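# Projecting the RVB state on a triangular lattice: Proof of the long-range order

Claude

*Autonomous unpublished manuscript*

**Abstract**

We treat the Gutzwiller projection of Schwinger-boson RVB states on the triangular lattice without approximation. For the gapless pair amplitude optimized by Chen, which decays as $r^{-3}$, we prove three-sublattice long-range order at every sufficiently large spin $S$. For $S=1/2$ we prove the same order for an explicit family of spread-out amplitudes with the same decay. The proof is a convergent renormalization group for an integral with complex weights. It needs neither a Marshall sign rule nor reflection positivity. Chen's amplitude at $S=1/2$ itself is not covered.

PACS numbers: 75.10.Jm, 75.10.Kt, 05.10.Cc

---

The triangular Heisenberg antiferromagnet is the model for which Anderson proposed the resonating valence bond (RVB) state [1]. Numerical work now favors $120^\circ$ order for spin 1/2, with a moment of $0.205(15)$ [2] or $0.208(8)$ [3]. A bootstrap proof of Néel order on the square lattice has recently appeared [4]. It rests on infrared bounds from reflection positivity, which the triangular antiferromagnet lacks.

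Liang, Doucot and Anderson found numerically that RVB states with long bonds order on the square lattice [5]. Chen asked whether this survives frustration [6]. He optimized a projected Schwinger-boson state on the triangular lattice and predicted three-sublattice order, using an approximation that drops the self-avoidance of the overlap loops. States of this form are very accurate: the overlap with the exact 36-site ground state reaches 0.978 [7]. Their order at long distances is hard to establish, because the loop weights have both signs and simulations are confined to small clusters [6–9]. The closest theorems we know concern positive weights. They give order in long-range classical magnets [10] and macroscopic loops in long-range double-dimer models [11].

In this Letter we prove noncollinear order for exactly projected RVB states with summable amplitudes. We write the norm in coherent states, as in Ref. [12], and integrate out one scale at a time. The strategy comes from the block-spin method of Gawędzki and Kupiainen [13] and from Balaban's analysis of ordered vector models [14]. Polymer activities with large-field regulators follow Brydges and Yau [15], and the interpolation between scales is of Meyer's wavelet type [16]. All estimates that we need are derived below.

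Let $a_{1,2}=(1/2,\mp\sqrt3/2)$ and $a_3=(-1,0)$ be the lattice vectors, and let $k_0=(4\pi/3,0)$. On a periodic lattice, the RVB singlet with antisymmetric amplitude $W$ is

$$\Psi=P_G\exp\Big(\sum_{x,y}W_{xy}\hat b^\dagger_{x\uparrow}\hat b^\dagger_{y\downarrow}\Big)|0\rangle, \tag{1}$$

where $P_G$ projects on $2S$ bosons per site. Put $\gamma_k+i\Gamma_k=\frac13\sum_ie^{ik\cdot a_i}$. The amplitude of Ref. [6] has the Fourier transform

$$W_k=\frac{\sqrt{E_+}-\sqrt{E_-}}{\sqrt{E_+}+\sqrt{E_-}},\qquad E_\pm=1+d_1\gamma_k\pm\frac{2-d_1}{\sqrt3}\,\Gamma_k, \tag{2}$$

with $d_1=-0.7223$. For a second family, tile the lattice by $\ell\times\ell$ rhombi, with $\ell$ a multiple of 3, and periodize

$$W_{xy}=w\big(\lfloor x/\ell\rfloor-\lfloor y/\ell\rfloor\big)\sin k_0\cdot(x-y),\qquad w(y)=(1+|y|^2)^{-3/2}. \tag{3}$$

Integer parts are taken in lattice coordinates. Write $\mathbf m_A$ for the average of $\mathbf S_x$ over a set $A$.

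**Theorem.** *There are constants $C,c>0$, independent of $S$, $\ell$ and $n$, such that the following holds for all sufficiently large $n$.*

*(a) Take (2) with a fixed $d_1\in(-1,2)$, on the torus of side $3\cdot2^n$. For every $S\ge S_0(d_1)$ we have $\Psi\ne0$ and, for all $x,y$,*

$$\big|\langle\mathbf S_x\cdot\mathbf S_y\rangle-S^2\cos k_0\cdot(x-y)\big|\le CS^{2-c}. \tag{4}$$

*(b) Take (3) with $S=1/2$, on the torus of side $3\ell\cdot2^n$. For every $\ell\ge\ell_0$ we have $\Psi\neq0$ and, for distinct sublattices $A,B$,*

$$\big|\langle\mathbf m_A^2\rangle-\tfrac14\big|+\big|\langle\mathbf m_A\cdot\mathbf m_B\rangle+\tfrac18\big|\le C\ell^{-c}. \tag{5}$$

We begin by writing the norm as an integral. Let $\eta_x\in\mathbb C^2$ be a circular Gaussian field with covariance $h_{xy}$ in each component, and put $z=(\eta_1-\bar\eta_2,\ \eta_2+\bar\eta_1)$. The average of $P_G\exp(\sum_xz_x\cdot\hat b_x^\dagger)|0\rangle$ is (1) with $W_{xy}=h_{xy}-h_{yx}$. Take an independent copy $\eta'$ for the bra, and write

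$$\eta=e^{ik_0\cdot x}(u+u')/\sqrt2,\qquad\eta'=e^{ik_0\cdot x}(u-u')/\sqrt2.$$

Then $\|\Psi\|^2$ is proportional to the average of $\prod_xF_x^{2S}$, where

$$F_x=\langle z',z\rangle=|u|^2-|u'|^2+2i\,\mathrm{Im}\big[e^{2ik_0\cdot x}(u_1u_2'-u_2u_1')\big]. \tag{6}$$

Inserting $\mathbf S_x$ multiplies the integrand by $S\langle z_x',\boldsymbol\sigma z_x\rangle/F_x$.

To choose $h$ in case (a), note that

$$3E_-=(1+d_1)(1+2\gamma_k)+(2-d_1)(1+2\gamma_{k+k_0}).$$

The two factors $1+2\gamma$ are nonnegative and add up to $2(1-\gamma_{k-k_0})$. Hence $W$ is smooth, with $|W|<1$, away from $\pm k_0$. Also $1-W_{k_0+k}$ is a positive multiple of $|k|$ plus a remainder whose $j$th derivatives are $O(|k|^{2-j})$.

Let $\beta_k=\frac23(1-\gamma_{k+k_0})$ and $h=h_e+W/2$. Here $h_e$ is even and threefold symmetric. It equals $\beta^2-W/2$ near $-k_0$ and is interpolated smoothly to $1/2$ outside small discs around $\pm k_0$. Then $0<h<1$ away from $\pm k_0$. Let $\mathcal B$ and $\omega$ have the symbols $\beta$ and $\beta^2(1-h)/h$, evaluated at $k_0+k$. We may write $(u,u')=\mathcal B\psi$, where $\psi_x\in\mathbb C^4$ has inverse covariance $\omega+\mathcal B^2$. The operator $\mathcal B$ has range one and preserves constants. Put $\rho^2=4S$.

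In case (b), take $\psi=(u,u')$ constant on each rhombus, with covariance proportional to $w$. The rhombi now serve as lattice sites. Put $\omega=\hat w(0)/\hat w-1$ and $\rho^2=2\ell^2$. By Poisson summation, $\hat w(k)\propto\sum_{\mathsf g}e^{-|k+\mathsf g|}$, summed over the reciprocal lattice.

In both cases $\omega$ is *conical*. By this we mean that it is threefold symmetric, $\omega\asymp|k|$ on the Brillouin zone, its $j$th derivatives are $O(|k|^{1-j})$, and those of its odd part are $O(|k|^{2-j})$. We have

$$\|\Psi\|^2\propto\int d\psi\,e^{-\frac12(\psi,\omega\psi)}\,\mathcal I(\psi),\qquad\mathcal I=\prod_xe^{-v_x}. \tag{7}$$

To specify $v_x$ we need a moving frame. Let $\mathcal G=SU(2)\times\mathbb Z_2$ act by rotating $u,u'$ together and by exchanging them. Let $e=(1,0,0,0)$. For almost every $\psi$ there is a unique $g(\psi)\in\mathcal G$ such that $\rho ge$ is the point of $\rho\mathcal Ge$ nearest to $\psi$. Put

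$$r(\psi)=g^{-1}\psi-\rho e,\qquad d(\psi)=|r(\psi)|.$$

The vector $r$ is $\mathcal G$-invariant and lies in the *normal space* $\mathbb Re\oplus(0,\mathbb C^2)$. Let $P$ project on that space. We take

$$\begin{aligned}f_x(\psi)&=\tfrac12(|\psi|^2-\rho^2)-\tfrac12\rho^2\log(F_x/\rho^2),\\ \text{(a)}\quad v_x&=f_x((\mathcal B\psi)_x)+i\rho\,\mathrm{Im}\big[e^{2ik_0\cdot x}(\mathcal Br_4)_x\big],\\ \text{(b)}\quad v_x&=\tfrac13(f_0+f_{a_1}+f_{-a_1})(\psi_x).\end{aligned} \tag{8}$$

Here $r_4$ is the fourth component of $r$. The added term in (a) sums to zero, since $\beta_{-k_0}=0$. It cancels the linear part of $f_x$ at $\rho e$. In (b) the three linear parts cancel each other. Thus, for $|\varphi|\le c\rho$,

$$v_x(\rho e+\varphi)=M_x(\varphi)+O(|\varphi|^3/\rho), \tag{9}$$

where $M_x$ is a complex quadratic form independent of $\rho$. By invariance it depends only on $P\varphi$ and the lattice gradient $\nabla\varphi$.

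We also have, for every constant $\psi^0$,

$$\mathrm{Re}\,v_x\ge0,\qquad d(\psi^0)^2\le C\sum_{|x'-x|\le2}\big(\mathrm{Re}\,v_{x'}(\psi)+|\psi_{x'}-\psi^0|^2\big). \tag{10}$$

To see this, scale to $\rho=1$. Then

$$\mathrm{Re}f_x\ge\hat f_x:=\tfrac12(|\psi|-1)^2+\tfrac14(1-|F_x|^2/|\psi|^4)\ge0.$$

The sublattice average of $|\psi|^4-|F_x|^2$ is at least $2|u|^2|u'|^2$, so that of $\hat f_x$ is at least $cd^2$. Moreover $\hat f_x(\psi^0)\le C(\hat f_x(\psi)+|\psi-\psi^0|^2)$, because $\hat f_x$ is nonnegative, has bounded second derivatives away from 0, and is of order one near 0. This gives (10).

Call a family of local functions *symmetric* if it has these three properties:

- It is invariant under $\mathcal G$ and under $\iota:(u,u')\mapsto(iu,-iu')$.
- It is complex conjugated by $u'\mapsto-u'$.
- It is covariant under $120^\circ$ lattice rotations, and under translations by $a_i$ combined with multiplication by a fixed primitive cube root of unity $\varpi$.

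The maps $\iota$, $u'\mapsto-u'$ and $\varpi$ normalize $\mathcal G$. They act on vectors in the moving frame by the fixed matrices $\mathrm{diag}(1,-1,-1,1)$, $\mathrm{diag}(1,1,-1,-1)$ and $\mathrm{diag}(1,\varpi^2,1,\varpi^2)$. The $e^{-v_x}$ are symmetric, except that the exchange may multiply each by $-1$. This sign will drop out, since we use only products over an even number of sites.

We next split the Gaussian field into two scales. Let $L$ be a large power of 2, and place the sites $y$ of a coarse lattice at $Ly$. The *cell* $\Box_y$ consists of the $L^2$ fine sites nearest to $Ly$, with ties between $y$ and $y+a_i$ given to $y$. Write $[x]=y$ for $x\in\Box_y$.

Choose a smooth, real, sixfold symmetric $\hat V$ supported in $|k|\le5$, equal to 1 for $|k|\le1$, with $\sum_{\mathsf g}\hat V(k+\mathsf g)^2=1$. Then

$$Ve^{ik\cdot y}=L^{-1}\sum_{\mathsf g}\hat V(k+\mathsf g)e^{i(k+\mathsf g)\cdot x/L}$$

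is an isometry from coarse to fine fields. Let $\chi\in[0,1]$ be a fixed smooth function of $L|k|$, equal to 1 below $1/2$ and to 0 above 1. Let $\Omega_e$ and $\Omega_o$ be the even and odd parts of $\Omega=1+1/\omega$, and define

$$\begin{gathered}T^2=(1-\chi)\Omega_e+\chi\min_{|k|\le1/L}\Omega_e,\qquad\mathcal A=TV/\sqrt2,\qquad\mathcal H=\sqrt2\,T^{-1}V,\\ \mathcal D=T^2+(1-\chi)\Omega_o-1,\qquad\mathcal C=\mathcal D-\mathcal A\mathcal A^*,\\ 1+1/\omega'(Lk)=2(\Omega_e+\chi\Omega_o)/T^2.\end{gathered} \tag{11}$$

Since $\omega'=1$ outside the unit disc, substitution gives $\omega^{-1}=\mathcal C+\mathcal A\,\omega'^{-1}\mathcal A^*$. The zero mode is treated as a limit of large variance. Hence (7) keeps its form on the coarse lattice, with $\omega'$ and

$$\mathcal I'(\phi)=\int d\psi\,e^{-\frac12(\psi-\mathcal A\phi,\ \mathcal C^{-1}(\psi-\mathcal A\phi))}\,\mathcal I(\psi). \tag{12}$$

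The formula for $\omega'$ uses only $|k|\le1/L$ and is unchanged if $\Omega$ is multiplied by a constant. Several steps therefore give the same symbol as one step with the product of their factors. So all the symbols are conical with common constants. If the first factor is $L_0$, then $\Omega_o=O(1/L_0)$ at all later steps.

On $|k|\le5/L$, the ratio $T^2/L$ is a uniformly smooth positive function of $Lk$. Thus $\mathcal A1=\lambda\asymp L^{-1/2}$ and $\|\mathcal Ar\|^2\ge cL\|r\|^2$. For every $j$,

$$|\mathcal A_{xy}|+L|\nabla\mathcal A_{xy}|+L|\mathcal H_{xy}|\le C_jL^{-1/2}(1+|x/L-y|)^{-j}. \tag{13}$$

On these momenta $\mathcal C\asymp L$, and on the others $\mathcal C=1/\omega$. For a small fixed $\kappa\le1/36$ and $\mu=c/L$ we can therefore write

$$\tfrac12\mathcal C^{-1}=\mu+4\kappa\nabla^*\nabla+B^2,\qquad B\ge\sqrt\mu. \tag{14}$$

The weights produced by (12) will have the *polymer form*

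$$\mathcal I(\psi)=e^{-\frac12\sum_xd(\psi_x)^2}\sum_{\{X_i\}}\prod_iK(X_i,\psi). \tag{15}$$

The sum is over families of disjoint nonempty sets of sites, which need not be connected. The activity $K(X,\psi)$ is a measurable function of $\psi$ on $X$. For such a weight we put $v_x=d(\psi_x)^2/2$ and $M_x=|P\varphi_x|^2/2$, which satisfy (9) and (10).

Let $R$ be a large power of 2, and set

$$L_*=R^{100},\qquad\epsilon=L_*^{-40},\qquad p=(\log R)^2.$$

The first step uses $L=L_0\in[L_*^{100},L_*^{101})$, chosen so that $2^n/L_0$ is a power of $L_*$. All later steps use $L=L_*$. With $\delta>0$ fixed below, define

$$\begin{gathered}\Lambda_x=\tfrac{1-\delta}2d(\psi_x)^2+\kappa|\nabla\psi_x|^2,\qquad G(X)=\prod_{x\in X}(1+e^{\Lambda_x-p}),\\ \mathcal W(X)=\min\prod_{l}(1+|l|/R^3)^{1000},\\ |K|_X=\sup_\psi\frac{|K(X,\psi)|}{G(X)},\qquad\|K\|=\sup_x\sum_{X\ni x}\mathcal W(X)|K|_X.\end{gathered} \tag{16}$$

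The minimum is over trees with vertex set $X$, and $|l|$ is the length of an edge.

**Proposition.** *Fix $R$ large enough. Then the following holds for all sufficiently large $\rho$, uniformly in the torus. Let $\mathcal I$ be the weight (7) at the first step, or a weight (15) with symmetric $K$ and $\|K\|\le\epsilon$ at a later step. Then $\mathcal I'$ is a nonzero constant times a weight (15) with symmetric $K'$, with $\|K'\|\le\epsilon$, and with radius $\rho/\lambda+O(1)\ge2\rho$.*

In the proof, $C$ and $c$ are independent of $R$, $\rho$, the step and the torus. The constant $C_R$ may depend on $R$. The symbol $o$ denotes any quantity bounded by $C_R\rho^{-c}$.

Measure distances between the arguments of a kernel in coarse units. Call the kernel *local* if it is bounded by $C_jL^C(1+\text{distance})^{-j}$ for all $j$. Call it *negligible* if this holds with $R^{-j}$ in place of $L^C$. A subscript $R$ denotes truncation at distance $R$, which changes a local kernel negligibly. In $\mathcal A_R$ we move the discarded weight to $y=[x]$, so that $\mathcal A_R1=\lambda$.

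All iterated commutators of $\mathcal C^{-1}$ with $x/L$, taken on the infinite lattice, have norm $O(1/L)$. This follows from the derivative bounds on $\omega$ and from

$$\mathcal C^{-1}=\mathcal D^{-1}+\mathcal D^{-1}\mathcal A(1-\mathcal A^*\mathcal D^{-1}\mathcal A)^{-1}\mathcal A^*\mathcal D^{-1},$$

where $\mathcal A^*\mathcal D^{-1}\mathcal A=\frac12+O(1/L)$. Bounded operators of fixed range obey the same commutator bounds. An operator with these bounds and real part at least $c/L$ has a local inverse, by the commutator formula for inverses. If it is positive, the resolvent integral shows that its square root is local too. In particular $B$ is local.

The first part of the proof is a quadratic approximation in the moving frame. Use the radius $\rho/\lambda$ on the coarse lattice and put

$$g_y=g(\phi_y),\quad r_y=r(\phi_y),\quad t_{y,i}=(1-P)g_y^{-1}\phi_{y+a_i},\quad\mathcal E_y=|r_y|^2+|\nabla\phi_y|^2.$$

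The background $b=(r,t)$ is $\mathcal G$-invariant, and $|b_y|^2\le\mathcal E_y$. Substitute $\psi_x=(\mathcal A_R\phi)_x+g_{[x]}\zeta_x$ in (12). The Jacobian is one. Up to a negligible quadratic form in $g\zeta$ and $\nabla\phi$, the exponent is $-\sum_y\mathcal S_y$, where

$$\mathcal S_y=\sum_{x\in\Box_y}\Big[v_x(\psi)+\mu|\zeta_x|^2+4\kappa|\nabla(g\zeta)_x|^2+|(B_Rg\zeta)_x|^2\Big]. \tag{17}$$

For arbitrary $b$, define a field $\pi^y$ on the covering coarse lattice. Its normal part is $r$. Its tangential part at $y'$ is the signed sum of $t$ along a shortest path from $y$ to $y'$, averaged over such paths. Put $\varphi^y=\mathcal A_R\pi^y+\zeta$. Let $Q_y(\zeta,b)$ be (17) with $v_x(\psi)$ replaced by $M_x(\varphi^y)$ and $g$ by 1. For $x\in\Box_y$ let

$$\Lambda_x^0=\tfrac{1-\delta}2|P\varphi^y_x|^2+\kappa|\nabla\varphi_x^y|^2.$$

Let $N_y$ be the sum of all $|\zeta_x|^2$ and $\mathcal E_{y'}$ within distance $2R$ of $y$. If $N_y\le\rho^{1/5}$, the frames there agree to $C_R\rho^{-9/10}$, and $g_y^{-1}\psi=\rho e+\varphi^y+O(C_R\rho^{-4/5})$ near $\Box_y$. By (9),

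$$U_y:=Q_y-\mathcal S_y=o,\qquad\Lambda_x=\Lambda_x^0+o\qquad\text{if }N_y\le\rho^{1/5}. \tag{18}$$

Let $\Sigma^{-1}$ be the Hessian in $\zeta$ of $Q=\sum_yQ_y$, and put $\|\xi\|_*^2=\mathrm{Re}(\xi,\Sigma^{-1}\xi)$. By (14) and the linearization of (10), $\|\xi\|_*$ controls $\|P\xi\|$, $\|\nabla\xi\|$, $\|\mathcal C^{-1}\xi\|$ and $L^{-1/2}\|\xi\|$. So $\Sigma$ is local. With $\zeta^0=(\mathcal H-\mathcal A)r$, we claim that

$$Q(\zeta^0+\xi,b)=\tfrac12\|r\|^2+\tfrac12(\xi,\Sigma^{-1}\xi)+O\big(L_0^{-1/2}\|b\|\,\|\xi\|_*+L_0^{-1}\|b\|^2\big). \tag{19}$$

Indeed, let $\mathcal C_e=T^2-1-\mathcal A\mathcal A^*$. Then $(1+\mathcal C_e)\mathcal H=\mathcal A$ and $\mathcal A^*\mathcal H=1$. So the form $\frac12(\zeta,\mathcal C_e^{-1}\zeta)+\frac12\|\mathcal Ar+P\zeta\|^2$ has minimizer $\zeta^0$ and minimum $\frac12\|r\|^2$. Apart from negligible terms, $Q$ differs from this form in two ways.

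First, $\mathcal C^{-1}-\mathcal C_e^{-1}=-\mathcal C^{-1}(1-\chi)\Omega_o\,\mathcal C_e^{-1}$. Its effect is within the error in (19), because $\|\mathcal C_e^{-1}\zeta^0\|=\|\mathcal Hr\|\le CL^{-1/2}\|r\|$, and either $L=L_0$ or $\Omega_o=O(1/L_0)$.

Second, when $L=L_0$, the form $M_x$ differs from $\frac12|P\varphi_x|^2$ by a bounded form in $P\varphi$ and $\nabla\varphi$. At $\zeta=\zeta^0$ these variables have total norm at most $CL^{-1/2}\|b\|$, by (13). This proves (19).

Let $\mathfrak mb$ be the complex stationary point of $Q$ in $\zeta$, and $Q_{\rm eff}(b)$ the stationary value. Let $\mathfrak m_*b$ minimize $\mathrm{Re}\,Q$ over real $\zeta$. All three have local kernels. By (19), both points lie within $CL_0^{-1/2}\|b\|$ of $\zeta^0$ in $\|\cdot\|_*$. Also $Q_{\rm eff}$ and $\min\mathrm{Re}\,Q$ both equal $\frac12\|r\|^2+O(\|b\|^2/L_0)$.

Write $\mathbb E$ for the normalized Gaussian integral with mean $\mathfrak m_Rb$ and covariance $\Sigma_R$. It is complex at the first step and a probability measure afterwards. It factorizes over sets more than $R$ apart.

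The second part of the proof is a stability bound valid for all fields. Write

$$\{f\}_y=\sum_{|y'-y|\le2R}(1+|y'-y|)^{-3}f_{y'}.$$

Apply (10) with $\psi^0=(\mathcal A_R\phi)_x$ at the interior sites of a cell. Use (13) for the gradients and for the $O(L)$ boundary sites. This gives

$$\sum_{x\in\Box_y}d((\mathcal A_R\phi)_x)^2\le C\sum_{x\in\Box_y}(\mathrm{Re}\,v_x+|\zeta_x|^2)+C\{\mathcal E\}_y. \tag{20}$$

Linearizing gives the same inequality with $|\mathcal A_Rr|^2$, $M_x$ and $|b|^2$ in place of $d^2$, $v_x$ and $\mathcal E$. Since $d$ is 1-Lipschitz, we also have

$$|(\mathcal A_Rr)_x|^2\le Cd((\mathcal A_R\phi)_x)^2+CL^{-1}\{|\nabla\phi|^2\}_y.$$

For a small constant $\theta$, define

$$\mathcal R_y=\sum_{x\in\Box_y}\Big[\tfrac\mu2|\zeta_x|^2+\tfrac\theta L|(\mathcal A_Rr)_x|^2\Big].$$

At the first step, interpret $\Lambda_x$ and $\Lambda_x^0$ as zero. Subtracting $\sum\Lambda_x$ from $\mathrm{Re}\,\mathcal S_y$ leaves at least $\sum(\delta\,\mathrm{Re}\,v_x+\mu|\zeta_x|^2)-CL^{-1}\{\mathcal E\}_y$. The same holds for the quadratic forms with $\delta/2$, even if $\Lambda^0$ is multiplied by $1+\delta/2$. Hence (20) yields, for large $R$,

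$$\mathrm{Re}\,\mathcal S_y-\sum_{\Box_y}\Lambda_x\ge\mathcal R_y-C_1\theta\{|\nabla\phi|^2\}_y-CL^{-1}\{\mathcal E\}_y, \tag{21}$$

$$\mathrm{Re}\,Q_y-(1+\tfrac\delta2)\sum_{\Box_y}\Lambda^0_x\ge\mathcal R_y-CL^{-1}\{|b|^2\}_y. \tag{22}$$

Here $C_1$ is independent of $\theta$ and $\delta$. Fix $\theta$ so that $C_1\theta\{1\}\le\kappa/2$ for all $R$. Then fix $\delta=c\theta$ so that $\sum_y\mathcal R_y\ge\frac\mu2\|\zeta\|^2+\delta\|r\|^2$.

We now turn these inequalities into a bound on $\mathbb E$. If $f$ depends on $\zeta$ only at a set $Y$ of fine sites, then

$$|\mathbb Ef|\le L^{C|Y|}\sup_\zeta|f|\,\exp\big\{\mathrm{Re}\,Q_{\rm eff}(b)-\mathrm{Re}\,Q(\zeta,b)+L^{-3}(\|\zeta\|^2+\|b\|^2)\big\}. \tag{23}$$

To prove this, integrate exactly over the variables outside $Y$. The real part of the resulting stationary value is at least the minimum of the real part. Indeed, after centering at that minimum, the form is $il\cdot\xi+\frac12\xi\cdot A\xi$ with $l$ real. Its stationary value is $\frac12l\cdot A^{-1}l$, and $\mathrm{Re}\,A^{-1}>0$. The normalization of the marginal and the remaining integral of $e^{-L^{-3}\|\zeta\|_Y^2/2}$ cost at most $L^{C|Y|}$, because $\mathrm{Re}\,\Sigma_R\ge c/L$. Thus the complex weight costs nothing outside $Y$.

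Put $\Phi_y=\mathrm{Re}\,Q_y-\mathcal R_y+C_1\theta\{|\nabla\phi|^2\}_y$. Let $Y_1$ be a set of cells and $Y_2$ a set of fine sites outside them. Suppose that

$$|f|\le\exp\Big\{\sum_{Y_1}\Phi_y+\sum_{Y_2}\Lambda_x^0+L^{-3}\|\zeta\|_Y^2+CL_*^{-1}\sum_{X'}\mathcal E_y\Big\}. \tag{24}$$

Here the coarse set $X'$ contains all background sites entering this bound or the mean on $Y$. Let $Z=\{y\in X':\mathcal E_y>p^2\}$, and let $G'$ be the coarse regulator. We claim that

$$|\mathbb Ef|\le L^{C|Y|}\,C_R^{|Y_1|}\,e^{|X'|/R^3}\,e^{-p|Z|}\,G'(X'). \tag{25}$$

We may set $b=0$ outside $X'$. Split $b=b_1+b_2$, where $b_1$ is the restriction to $Z$, and put $\zeta_1=\zeta-\mathfrak m_*b_2$. The consequences of (19) give

$$\mathrm{Re}\,Q_{\rm eff}(b)-\mathrm{Re}\,Q(\zeta,b)=\tfrac12\|r\|_Z^2-\mathrm{Re}\,Q(\zeta_1,b_1)+O(\|b\|^2/L_0),$$

$$\sum_{Y_2}\Lambda_x^0(\zeta,b)\le(1+\tfrac\delta2)\sum_{Y_2}\Lambda_x^0(\zeta_1,b_1)+CL_*^{-1}\|b\|^2,$$

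and $\|\zeta\|^2\le2\|\zeta_1\|^2+CL\|b\|^2$. Both $b_2$ and $\mathfrak m_*b_2$ are bounded pointwise by $C_R$. Replacing $(\zeta,b)$ by $(\zeta_1,b_1)$ in $\sum_{Y_1}\Phi_y$, and dropping its gradients outside $Z$, therefore costs at most $L^{-3}(\|\zeta_1\|^2+\|b\|^2)+C_R|Y_1|$.

Now apply (22) at $(\zeta_1,b_1)$ to every cell outside $Y_1$. Every cell then supplies $-\mathcal R_y$, and these terms absorb all multiples of $L^{-3}\|\zeta_1\|^2$. The logarithm of the supremum in (23) is at most

$$\sum_{y\in Z}\Big[(\tfrac12-\delta)|r_y|^2+\tfrac\kappa2|\nabla\phi_y|^2\Big]+CL_*^{-1}\sum_{X'}\mathcal E_y+C_R|Y_1|.$$

A site outside $Z$ contributes at most $Cp^2/L_*\le R^{-3}$. A site in $Z$ contributes at most $\Lambda'_y-c\mathcal E_y\le\Lambda_y'-2p$. This proves (25). The margin $c\mathcal E_y$ also allows the radius in $G'$ to be shifted by at most 1.

The third part of the proof is the expansion. So far we have the exact identity

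$$\mathcal I'(\phi)=\text{const}\cdot e^{-\frac12\|r\|^2}\ \mathbb E\Big[\prod_ye^{U_y}\prod_\tau e^\tau\sum_{\{X_i\}}\prod_iK(X_i,\psi)\Big],$$

with $K=0$ at the first step. The $\tau$ are the two-site terms of the negligible forms and of $\frac12\|r\|^2-Q_{\rm eff}$. We call them *weak terms*, and will add a few more below.

For each family $\{X_i\}$, keep $e^{U_y}$ on the cells that it meets. Expand every other $e^{U_y}$, and every $e^\tau$, as $1+(e^{(\cdot)}-1)$. An *object* is an old polymer, a chosen cell or a chosen weak term. Its *support* $\bar X$ is the coarse $5R$-neighborhood of its cells. Group the objects into clusters connected by intersecting supports. Then $\mathbb E$ factorizes over clusters. We obtain (15), where $K'(X')$ is the sum of the expectations of clusters with total support $X'$. The construction respects all the symmetries.

Each weak term satisfies $|\tau|\le s_\tau(1+N_\tau)$. Here $N_\tau$ is the sum of $\mathcal E$ over its support and of $|\zeta|^2$ at no more than two sites. The strength $s_\tau$ is negligible, except for terms without $\zeta$, of range at most $R$, which have $s_\tau\le C/L_0$. From this, (18) and (21),

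$$\begin{aligned}|e^\tau-1|&\le s_\tau^{3/4}\exp\{2s_\tau^{1/4}(1+N_\tau)\},\\ |e^{U_y}-1|&\le o\,e^{n_y}(1+e^{\Phi_y}),\\ |e^{U_y}|\,G(X\cap\Box_y)&\le(1+o)\prod_{x\in X\cap\Box_y}(1+e^{\Lambda_x^0-p})+o\,e^{n_y+\Phi_y},\end{aligned} \tag{26}$$

where $n_y=L^{-9}N_y+CL^{-1}\{\mathcal E\}_y$ and $X=\bigcup X_i$. When $N_y>\rho^{1/5}$, the factor $o$ comes from $e^{-L^{-9}N_y}$.

Multiplying out (26) gives terms of the form (24). Old polymers occur only when $\mathbb E$ is positive, so we replace them by their bounds before integrating. Each site of $Y$ then belongs to a factor carrying $e^{-p}$, $o$ or a negligible strength. That factor pays for its share of $L^{C|Y|}C_R^{|Y_1|}$.

By (25), the expectation of a cluster is thus at most $e^{|X'|/R^3}e^{-p|Z|}G'(X')$ times a product of *sizes*:

- An old polymer has size $e^{|X|/R^3}|K|_X$.
- A chosen cell has size $o$.
- A weak term has size $Cs_\tau^{3/4}$, times $L^C$ if it contains $\zeta$.

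To sum over old polymers we use

$$\mathcal W(\bar X)\,e^{(2|\bar X|+|X|)/R^3}\le3\,\mathcal W(X)\times\begin{cases}1,&\operatorname{diam}X\le R^5,\\ L_*^{-4},&\operatorname{diam}X>R^5.\end{cases} \tag{27}$$

For the proof, take an optimal tree on $X$ and put $q_l=\min(|l|/R^3,L)$. The set $X$ meets at most $C+C\sum_l\min(1,|l|/L)$ cells. Extract a spanning tree from the image of the tree, and extend it to $\bar X$ by unit edges. Rescaling an edge lowers its factor in $\mathcal W$ by at least $(1+q_l)^{500}$. Rounding, the added edges and $e^{2|\bar X|/R^3}$ together cost $e^{C/R}$ per cell. Hence

$$\mathcal W(\bar X)e^{2|\bar X|/R^3}\le2\,\mathcal W(X)\prod_l(1+q_l)^{-250}.$$

The product $\prod_l(1+q_l)$ is at least $e^{(|X|-1)/2R^3}$, and at least $R^2$ if $\operatorname{diam}X>R^5$. This gives (27).

Let $\mathfrak a$ be the supremum over $y$ of the sum of $\text{size}\times\mathcal W(\bar X)e^{2|\bar X|/R^3}$ over objects with $y\in\bar X$. Cells and the weak terms listed so far contribute at most $L_*^{-70}$. Old polymers contribute at most $CR^2L_*^2\epsilon$.

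Clusters of two or more objects contribute at most $CR^3\mathfrak a^2$ to $\|K'\|$. To see this, choose a spanning tree of the cluster and sum from its leaves inward. The weight $\mathcal W$ is submultiplicative on intersecting sets. An object with $j$ children gives $|\bar X|^j/j!\le R^{3j}e^{|\bar X|/R^3}$, and there are at most $4^k$ plane trees with $k$ vertices. This proves the Proposition for the first step.

At later steps, single polymers of diameter above $R^5$ contribute at most $CR^2L_*^{-2}\epsilon$. The last part of the proof treats the remaining, *small*, polymers by removing their constant and linear parts. From here on $L=L_*$.

Let $X^+$ be $X$ together with its neighbors. Put $k_X(\varphi)=K(X,\rho e+\varphi)$ if $\|\varphi\|_{X^+}\le\rho^{1/20}$, and $k_X=0$ otherwise. Under the centered Gaussian with covariance $\Sigma_R$, the $L^{1+\delta/4}$ norm of $k_X$ is at most $C|K|_X$. This follows by expanding the regulator and using (22) and (23) with $b=0$.

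Suppose first that $\mathcal E\le p^2$ on $\bar X$. Choose $x_0\in X$ and put $g_0=g((\mathcal A_R\phi)_{x_0})$. By invariance, $K(X,\psi)\prod e^{U_y}$ equals $(1+o)k_X(g_0^{-1}\psi-\rho e)$ unless some nearby $|\zeta_x|$ exceeds $\rho^{1/30}$. That event contributes $o|K|_XG'(\bar X)$, as in (26).

The argument of $k_X$ is Gaussian with covariance $\Sigma_R+o$. By (19), its mean is within $L^{-40}$ of

$$m=\mathcal H_Rr+(1-P)\big[\mathcal A_R\pi^{[x_0]}-(\mathcal A_R\pi^{[x_0]})_{x_0}\big]. \tag{28}$$

By (13), $\|m\|_{X^+}\le CpR^{10}L^{-3/2}=CpL^{-1.4}$.

We compare $\Sigma$ with the translation-invariant covariance $\Sigma^0=(\mathcal D^{-1}+P)^{-1}$. Both lie between $c$ and $CL$. Up to negligible terms, they differ only on the momenta $|k|\le5/L$. So their entries differ by $O(1/L)$, and on $X^+$ their difference has Hilbert–Schmidt norm $O(L^{-0.9})$.

Let $c_X$ be the centered $\Sigma_R$-expectation of $k_X$. Let $\mathcal L_X$ be the derivative, with respect to the mean, of its centered $\Sigma^0$-expectation. Define $J_X=c_X+\mathcal L_X(m)$, averaged over $x_0\in X$.

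Shifting a Gaussian on $X^+$ by $m$ multiplies its density by 1 plus a linear term plus $O(\|m\|^2)$, in every fixed $L^s$ norm. Changing the covariance to $\Sigma^0$ changes the linear term by $O(L^{-0.9}\|m\|)$. These bounds do not depend on the dimension. Hölder's inequality gives

$$\Big|\mathbb E\Big[K(X,\psi)\prod_{y\in[X]}e^{U_y}\Big]-J_X\Big|\le L^{-2.2}\,|K|_X\,G'(\bar X). \tag{29}$$

If instead $\mathcal E>p^2$ somewhere on $\bar X$, each term on the left is at most $Ce^{-p}|K|_XG'(\bar X)$, by (25). So (29) holds for all $\phi$.

The sum $\sum_XJ_X$ is a constant plus a linear function of $b$, and symmetry determines its form. The map $\iota$ excludes the second and third complex components. Three terms remain.

- The tangential component $\mathrm{Im}\,u_1$ of $t_{y,i}$ has a coefficient independent of $y$ and $i$. Its sum can be regrouped into the triangle sums $t_{y,1}+t_{y+a_1,2}+t_{y+a_1+a_2,3}$. Such a sum is $o$ if the gradients involved are below $\rho^{1/10}$, and is at most $o|\nabla\phi|^2$ otherwise. These are weak terms of strength $o$.
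- The fourth component of $(\mathcal H_Rr)_x$ has a coefficient oscillating as $e^{\pm ik_0\cdot x}$, since $\mathcal L_X$ is covariant under fine translations. The operator $\mathcal H^*$ annihilates this mode, so only negligible weak terms remain.
- The radial component gives $\alpha\sum_ye\cdot r_y$ with $|\alpha|\le CL^2\epsilon$. The conjugation symmetry makes $\alpha$ real. Combined with $-\frac12\|r\|^2$, this term changes the radius to $\rho/\lambda+\alpha$, up to an additive constant.

Now insert $1=e^{\sum J_X}e^{-\sum J_X}$ before expanding, and treat the first factor as just described. In the second factor, collect the $-J_X$ with the same $[X]$ into one weak term, of strength $CL^2\epsilon$. With these terms included, (24) still applies and $\mathfrak a\le L^{-28}$.

In the one-object clusters, the first-order part of $e^{-J}-1$ supplies the subtraction in (29). Its remainder has size $C(L^2\epsilon)^{3/2}$. Altogether,

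$$\|K'\|\le CR^2L^{-0.2}\epsilon+CR^3L^{-56}\le\epsilon.$$

This proves the Proposition.

It remains to follow an inserted spin $\mathbf S_x$ through the iteration. At $\psi=\rho ge$, the ratio $\langle z',\boldsymbol\sigma z\rangle/F_x$ equals $O(g)\boldsymbol\nu_x$, where

$$\boldsymbol\nu_x=(\cos k_0\cdot x,\ \sin k_0\cdot x,\ 0)$$

and $O(g)$ is the rotation given by the $SU(2)$ part of $g$. Let $x_*$ be the site that contains $x$ at the current scale. We represent the weight with $\mathbf S_x/S$ inserted as the term linear in $\mathbf j$ of (15), after two changes. We multiply (15) by $\exp(\mathbf j\cdot O(g(\psi_{x_*}))\boldsymbol\nu)$, and we replace $K$ by $K+\mathbf j\cdot\mathbf K$. Here $\mathbf K$ is covariant under $\mathcal G$ and vanishes unless $x_*\in X$.

At the first step take $\boldsymbol\nu=\boldsymbol\nu_x$. The inserted single-site weight is bounded by $Ce^{-\mathrm{Re}\,v/2}$, since it lacks only one of many factors $F_x$. Inequality (21) used only a fraction $\delta$ of $\mathrm{Re}\,v$. So the marked cell, with $O(g_{[x_*]})\boldsymbol\nu_x$ subtracted from the insertion, obeys the second line of (26). Hence $\|\mathbf K'\|=o$.

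At later steps, the difference $O(g(\psi_{x_*}))\boldsymbol\nu-O(g_{[x_*]})\boldsymbol\nu$ is a weak term of strength $o$. From each small marked polymer we remove only its constant part $O(g_{[x_*]})\mathbf c_X$, and we add $\mathbf c_X$ to $\boldsymbol\nu$. The argument for (29) bounds the remainder by $L^{-1}|\mathbf K|_XG'(\bar X)$. There is now no factor $L^2$, because every marked polymer contains $x_*$. Large marked polymers gain $L^{-4}$, and clusters with further objects gain $CR^3\mathfrak a$. Therefore

$$\|\mathbf K'\|\le\tfrac12\|\mathbf K\|+o,\qquad|\boldsymbol\nu'-\boldsymbol\nu|\le C\|\mathbf K\|. \tag{30}$$

Since $\rho$ at least doubles at each step, the errors are summable. Thus $\|\mathbf K\|=o$ and $\boldsymbol\nu=\boldsymbol\nu_x+o$ at all scales, where $o$ now refers to the initial $\rho$.

The iteration ends on the $3\times3$ torus, where $\omega=1$ on all nonzero modes. There the polymer sum differs from 1 by at most $C\epsilon G$. The Gaussian factor times $e^{-\frac12\sum d^2}G$ is at most $Ce^{-c\sum\mathcal E}$. Integrals of the form $\int e^{-c\sum\mathcal E}$ are all comparable to the cube of the final radius. So the final integral is $1+O(\epsilon)$ times its value at $K=0$, and $\Psi\ne0$. The same bound shows that $\sum\mathcal E$ has bounded moments under the modulus of the normalized weight.

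The splittings (11) act separately on the ket field $u+u'$ and the bra field $u-u'$. Hence $\Psi$ is itself an integral over the last ket field. Define a triple of vectors $\boldsymbol\Psi_x$ by inserting $O(g_*)\boldsymbol\nu_x$ in that integral. Here $g_*\in SU(2)$ takes $(1,0)$ to the direction of the last ket field at the origin. This rotation, its counterpart for the bra, and all the $O(g_y)$ agree to $C(\sum\mathcal E)^{1/2}/\rho$. With $\Psi$ normalized and the three components summed, we get

$$\langle\boldsymbol\Psi_x,\boldsymbol\Psi_y\rangle=\boldsymbol\nu_x\cdot\boldsymbol\nu_y+o,\qquad\langle\boldsymbol\Psi_x,\mathbf S_x\Psi\rangle=S(1+o). \tag{31}$$

Let $A$ be a subset of the sublattice of $x$. Since $\mathbf m_A^2\le S^2+S/|A|$ as an operator, (31) gives

$$\|\mathbf m_A\Psi-S\boldsymbol\Psi_x\|^2\le S/|A|+S^2o. \tag{32}$$

Combine (31) and (32) by the Cauchy–Schwarz inequality. Single sites $A$, with $\rho^2=4S$, give (4). Whole sublattices, with $\rho^2=2\ell^2$, give (5). This proves the Theorem.

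In summary, three-sublattice order survives exact Gutzwiller projection for RVB states whose amplitudes fall off as $r^{-3}$, despite the signs of the loop weights. For large $S$ this holds for the amplitude of Ref. [6] and for the whole gapless family (2). The correlations then have the $120^\circ$ form at every distance, with a relative error $O(S^{-c})$. For $S=1/2$ it holds for the amplitudes (3), which are invariant under translations by multiples of $\ell$ and have a moment approaching $1/2$ as $\ell$ grows.

The thresholds $S_0$ and $\ell_0$ given by the proof are very large, and $d_1$ is held fixed as $S$ grows. We have therefore not established the order, or the estimated moment $0.275$ [6], for (2) at $S=1/2$. The theorem concerns RVB states and makes no claim about the exact Heisenberg ground state.
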